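\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref,url}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\dd}{\,\textup{d}}
\DeclareMathOperator{\re}{Re}

\title{A short proof of a lower bound for sign uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Edwin's lower bound $\A_\pm(d)\ge\sqrt{d/(4\pi)}$, $d\ge5$, for the sign uncertainty principle, with a better constant and for all $d\ge 4$. The sharp Hausdorff--Young inequality is replaced by the maximum principle and the polynomial $1+z+z^2$. A few more lines give the optimal asymptotic constant $1/\pi$ in the lower bound, with an explicit error term. Separately, we prove Edwin's $L^2$--$L^1$ inequality from first principles.
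\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An uncertainty principle limits what can be asked of a function $f$ and of its Fourier transform
\begin{align*}
\widehat f(\xi)=\int_{\R^d}f(x)e^{-2\pi i\langle x,\xi\rangle}\dd x
\end{align*}
at the same time. Heisenberg's principle restricts their variances, Hardy's their decay, and that of Hirschman \cite{Hirschman} and Beckner \cite{Beckner} their entropies. The principle of Bourgain, Clozel and Kahane \cite{BCK} restricts their signs. For a continuous function $g\colon\R^d\to\R$ that is non-negative outside some ball, put
\begin{align*}
A(g)\coloneqq\inf\{r>0: g(x)\ge0\text{ whenever }|x|\ge r\}.
\end{align*}
The following problem comes from \cite{BCK} for $s=+1$, and from Cohn and Gon\c calves \cite{CG} for $s=-1$.

\begin{problem}[Sign uncertainty]\label{prob}
Given $s\in\{\pm1\}$, find the infimum $\A_s(d)$ of $A(g)$ over all continuous $g\colon\R^d\to\R$ such that
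\begin{enumerate}
\item[(a)] $g$ is integrable, $g\not\equiv0$ and $\widehat g=sg$;
\item[(b)] $g(0)=0$, and $g$ is non-negative outside some ball.
\end{enumerate}
\end{problem}

A lower bound for $\A_+(d)$ also bounds $\bigl(A(f)A(\widehat f)\bigr)^{1/2}$ whenever $f$ and $\widehat f$ are non-zero, real, integrable, non-positive at the origin and non-negative outside a ball. Indeed, after a dilation $A(f)=A(\widehat f)$, and then $g=f+\widehat f-(f(0)+\widehat f(0))e^{-\pi|x|^2}$ satisfies (a) and (b), with $A(g)\le A(f)$. Here $g\not\equiv0$ because $f$ and $\widehat f$ cannot both have compact support.

The argument of \cite{BCK} gives $\A_+(d)\ge\sqrt{d/(2\pi e)}$. Edwin \cite[Theorem 1.4]{Edwin} improved this to
\begin{align}
\frac{\A_s(d)}{\sqrt d}\ge\frac1{2\sqrt\pi}=0.2820\ldots\qquad(d\ge5,\ s=\pm1),\label{edwin}
\end{align}
by a proof that rests on Beckner's sharp Hausdorff--Young inequality \cite{Beckner}. OpenAI \cite[Chapter 1]{OpenAI} later showed that $\A_s(d)/\sqrt d\to1/\pi$, as conjectured in \cite{ACHLT}. The lower bound there is asymptotic, and uses interpolation for the Mellin transform in a strip, asymptotics of gamma factors, and Mellin inversion. Our main purpose is to give an elementary proof of \eqref{edwin}, in the following stronger form.

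\begin{theorem}\label{main}
For $s\in\{\pm1\}$ and all $d\ge4$, we have $\pi\A_s(d)^2\ge\frac12\log\bigl(1+3^{d/2}\bigr)$. In particular,
\begin{align*}
\frac{\A_s(d)}{\sqrt d}\ge\frac{\sqrt{\log3}}{2\sqrt\pi}=0.2956\ldots.
\end{align*}
\end{theorem}

We work in the variable $u=\pi|x|^2$. The \emph{profile} of a continuous, integrable $g\colon\R^d\to\R$, which need not be radial, is
\begin{align*}
m(u)\coloneqq\frac{u^{d/2-1}}{\Gamma(d/2)}\cdot\bigl(\text{mean of $g$ over the sphere }\pi|x|^2=u\bigr),\qquad u>0.
\end{align*}
By polar coordinates, $m$ is integrable and $\int_0^\infty m(u)\psi(u)\dd u=\int_{\R^d}g(x)\psi(\pi|x|^2)\dd x$ for every bounded continuous $\psi$. Theorem \ref{main} follows from a weighted inequality for the profile, whose proof takes a few lines in Section \ref{sec2}.

\begin{theorem}\label{weighted}
Let $d\ge4$, and let $m$ be the profile of a continuous, integrable $g\colon\R^d\to\R$ with $\widehat g=\pm g$. Then
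\begin{align*}
\int_0^\infty m(u)^2e^{-2u}\dd u\le\frac{3^{-d/2}}2\,\lVert m\rVert_{L^1}^2.
\end{align*}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main} under Theorem \ref{weighted}]
Let $g$ be as in Problem \ref{prob}, let $m$ be its profile, and put $a=\pi A(g)^2$. Then $m\ge0$ on $(a,\infty)$, and $\int_0^\infty m=\widehat g(0)=0$. If $m$ were identically zero, $g$ would vanish for $|x|>A(g)$, where it is non-negative. The function $g=s\widehat g$ would then be both compactly supported and real-analytic, hence zero. So we may normalise $\lVert m\rVert_{L^1}=1$.

The negative part of $m$ now has mass $\frac12$ and is supported in $[0,a]$. By Cauchy--Schwarz, for any $\sigma>0$,
\begin{align}
\frac14\le\left(\int_0^a|m(u)|\dd u\right)^2\le\frac{e^{2\sigma a}-1}{2\sigma}\int_0^\infty m(u)^2e^{-2\sigma u}\dd u.\label{cs}
\end{align}
For $\sigma=1$, Theorem \ref{weighted} turns this into $e^{2a}-1\ge3^{d/2}$, as required.
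\end{proof}

Theorem \ref{weighted} is proved by estimating the Laplace transform of $m$. Using Poisson's inequality for that estimate gives the optimal asymptotic constant.

\begin{theorem}\label{sharp}
For $s\in\{\pm1\}$ and all $d\ge4$, we have $\pi\A_s(d)^2\ge d/\pi-d^{1/3}\log d$. In particular, $\liminf_{d\to\infty}\A_s(d)/\sqrt d\ge1/\pi$.
\end{theorem}

The last assertion is the lower-bound half of the theorem of \cite{OpenAI}; we do not treat the upper bound. These estimates also apply to sphere packing. The optimum $\Delta_d^{LP}$ of the Cohn--Elkies linear program \cite{CE} is at least the volume of a ball of radius $\A_-(d)/2$ in $\R^d$ (see \cite{CG,Edwin}). Hence Theorem \ref{sharp} and Stirling's formula recover the bound $\liminf_{d\to\infty}(\Delta_d^{LP})^{1/d}\ge\sqrt{e/(2\pi)}$ of \cite{OpenAI}.

Several ideas above are borrowed. The fact that half of the mass must lie in a ball underlies the lower bounds of \cite{BCK,GOS}, and it is combined with Cauchy--Schwarz in \cite{Edwin}. Bounding an analytic transform of $g$ by its boundary values is the strategy of \cite{OpenAI}, and Edwin \cite{EdwinII} joins it to Plancherel's theorem; both use the Mellin transform. The closest argument is Salmon's \cite{Salmon} for the analogous problem in Hamming space, where a Krawtchouk generating polynomial is controlled by a Dirichlet problem on a half-disc. Our Laplace transform is the Euclidean counterpart of that polynomial, and its functional equation is classical. Unlike the one for the Mellin transform, this equation has no gamma factors. This lets a quadratic polynomial take the place of the solution of a boundary value problem, so that Theorem \ref{main} needs no asymptotic analysis.

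Edwin deduces \eqref{edwin} from the next inequality, which is of independent interest. We do not need it for any of the results above. For completeness, we show that it too can be proved without any form of the Hausdorff--Young inequality.

\begin{theorem}[{\cite[Theorem 1.5]{Edwin}}]\label{l2l1}
Let $d\ge1$. If $f,\widehat f\in L^1(\R^d)$, then
\begin{align*}
\lVert f\rVert_{L^2}^2\le\left(\frac2e\right)^{d/2}\lVert f\rVert_{L^1}\lVert\widehat f\rVert_{L^1}.
\end{align*}
\end{theorem}

The proof of Theorem \ref{main} is complete at the end of Section \ref{sec2}. Sections \ref{sec3} and \ref{sec4} prove Theorems \ref{sharp} and \ref{l2l1}.

\section{Proof of Theorem \ref{weighted}}\label{sec2}

We may assume $\lVert m\rVert_{L^1}=1$. For $\re z\ge0$, set
\begin{align*}
G(z)\coloneqq\int_0^\infty m(u)e^{-zu}\dd u=\int_{\R^d}g(x)e^{-\pi z|x|^2}\dd x.
\end{align*}
This function is continuous, holomorphic for $\re z>0$, and bounded by $1$. For $\re z>0$ the Fourier transform of $e^{-\pi z|x|^2}$ is $z^{-d/2}e^{-\pi|\xi|^2/z}$, so $\widehat g=\pm g$ gives $G(z)=\pm z^{-d/2}G(1/z)$. Therefore
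\begin{align}
|G(z)|\le\min\bigl(1,|z|^{-d/2}\bigr),\qquad\re z\ge0.\label{basic}
\end{align}

Let $P(z)=1+z+z^2$. By \eqref{basic}, $P^dG^4$ is bounded on the right half-plane. On the imaginary axis its modulus is at most $1$, because
\begin{align*}
|P(iy)|^2=1-y^2+y^4\le\max(1,y^4).
\end{align*}
Apply the maximum principle to $P^dG^4/(1+\varepsilon z)$, which vanishes at infinity, and let $\varepsilon\to0^+$. This shows that $|P^dG^4|\le1$ on the whole half-plane. Since $|P(1+iy)|^2=9+3y^2+y^4\ge9$ and $d\ge4$, we obtain
\begin{align*}
|G(1+iy)|^2\le\bigl(9+3y^2+y^4\bigr)^{-d/4}\le\frac{9^{1-d/4}}{9+3y^2+y^4}.
\end{align*}

As $g$ is bounded, $m(u)e^{-\sigma u}$ lies in $L^1\cap L^2$ for $\sigma>0$, and Plancherel's theorem gives
\begin{align}
\int_0^\infty m(u)^2e^{-2\sigma u}\dd u=\frac1{2\pi}\int_\R|G(\sigma+iy)|^2\dd y.\label{planch}
\end{align}
Take $\sigma=1$. Since $\int_\R(9+3y^2+y^4)^{-1}\dd y=\pi/9$, the right-hand side is at most $\frac12\,3^{-d/2}$. This proves Theorem \ref{weighted}, and with it Theorem \ref{main}. \qed

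\section{Proof of Theorem \ref{sharp}}\label{sec3}

Let $g$, $m$ and $a$ be as in the proof of Theorem \ref{main}, let $G$ be as in Section \ref{sec2}, and let $0<\sigma\le1$. Poisson's inequality \cite[Chapter II]{Garnett} states that a bounded continuous function $G$ on $\re z\ge0$, holomorphic in the interior, satisfies
\begin{align*}
\log|G(\sigma+iy)|\le\int_\R\log|G(iv)|\dd\omega(v),\qquad\textup{d}\omega(v)=\frac1\pi\cdot\frac{\sigma\dd v}{\sigma^2+(v-y)^2}.
\end{align*}
The measure $\omega([-r,r])$ is largest when $y=0$, so $\omega(|v|>r)\ge\frac2\pi\arctan(\sigma/r)$. By \eqref{basic} and the inequality $\arctan x\ge x-x^3/3$ for $x\ge0$,
\begin{align*}
-\log|G(\sigma+iy)|\ge\frac d2\int_{|v|>1}\log|v|\dd\omega(v)=\frac d2\int_1^\infty\omega(|v|>r)\frac{\textup{d}r}r\ge\frac d\pi\left(\sigma-\frac{\sigma^3}9\right).
\end{align*}
Write $|G|^2=|G|^{2-4/d}\,|G|^{4/d}$. We bound the first factor by the last estimate, and the second by $\min(1,y^{-2})$, using \eqref{basic}. This gives
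\begin{align*}
\int_\R|G(\sigma+iy)|^2\dd y\le4\exp\left(-\frac{2(d-2)}\pi\left(\sigma-\frac{\sigma^3}9\right)\right).
\end{align*}
Combining this with \eqref{cs} and \eqref{planch}, and taking logarithms, we find
\begin{align*}
a\ge\frac{d-2}\pi\left(1-\frac{\sigma^2}9\right)-\frac1{2\sigma}\log\frac4{\pi\sigma}.
\end{align*}
For $\sigma=d^{-1/3}$ and $d\ge4$, it follows that
\begin{align*}
\frac d\pi-a\le\frac2\pi+d^{1/3}\left(\frac1{9\pi}+\frac12\log\frac4\pi+\frac{\log d}6\right)\le d^{1/3}\log d.
\end{align*}
This proves Theorem \ref{sharp}. \qed

\section{Proof of Theorem \ref{l2l1}}\label{sec4}

For a non-negative Schwartz function $q$, let $h(q)=-\int q\log q$. Since $|q\log q|\le C\sqrt q$ when $q$ is bounded, dominated convergence shows that $h$ is continuous in the Schwartz topology. The probability densities $\gamma_t(x)=(2t)^{d/2}e^{-2\pi t|x|^2}$, $t>0$, have $h(\gamma_t)=\frac d2\log\frac e{2t}$, and the Fourier transform of $\sqrt{\gamma_t}$ is $\sqrt{\gamma_{1/t}}$.

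The Schwartz functions $(f\,\widehat{\gamma_n})*\gamma_n$ converge to $f$ in $L^2$ as $n\to\infty$. Their $L^1$ norms are at most $\lVert f\rVert_{L^1}$, and those of their Fourier transforms are at most $\lVert\widehat f\rVert_{L^1}$. So we may assume that $f$ is Schwartz, with $\lVert f\rVert_{L^2}=1$. Jensen's inequality gives $h(|f|^2)=2\int|f|^2\log(1/|f|)\le2\log\lVert f\rVert_{L^1}$, and likewise for $\widehat f$. It therefore suffices to prove
\begin{align}
h(|f|^2)+h(|\widehat f|^2)\ge2h(\gamma_1)=d\log\frac e2.\label{entropy}
\end{align}

This is the Hirschman--Beckner inequality \cite{Hirschman,Beckner}, whose relevance to \eqref{edwin} is noted in \cite{EdwinII}. We prove it directly, by varying the width of a Gaussian window. The method is closely related to the flow of Janson \cite{Janson}, which Ivanisvili and Volberg \cite{IV} apply to the Hausdorff--Young inequality. The identity \eqref{carlen} below is Carlen's \cite{Carlen}, and \eqref{debruijn} is a form of de Bruijn's identity \cite{Stam}; both are derived here. Define
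\begin{align*}
V_t(y,\xi)&=\int_{\R^d}f(x)\sqrt{\gamma_t(x-y)}\,e^{-2\pi i\langle x,\xi\rangle}\dd x,\qquad Q_t=|V_t|^2,\\
\rho_t(y)&=\int_{\R^d}Q_t(y,\xi)\dd\xi=(|f|^2*\gamma_t)(y).
\end{align*}
These are Schwartz functions depending smoothly on $t$, and $Q_t$ and $\rho_t$ are probability densities. We show that
\begin{align*}
\Phi(t)\coloneqq h(Q_t)-2h(\rho_t)-\frac d2\log t
\end{align*}
is non-increasing, and then compare its two ends.

\smallskip
\emph{Monotonicity.} We have $Q_t=(2t)^{d/2}e^{-2\pi t|y|^2}|F(ty-i\xi)|^2$, where
\begin{align*}
F(w)=\int_{\R^d}f(x)e^{-\pi t|x|^2+2\pi\sum_jx_jw_j}\dd x
\end{align*}
is entire and not identically zero. So the zeros of $Q_t$ form a null set, and away from them $\log|F|$ is harmonic. Put
\begin{align*}
I=\iint\frac{|\nabla_yQ_t|^2}{Q_t},\qquad J=\iint\frac{|\nabla_\xi Q_t|^2}{Q_t},\qquad K=\int\frac{|\nabla\rho_t|^2}{\rho_t}.
\end{align*}
Both $I$ and $J$ are locally bounded in $t$, since $|\nabla Q_t|^2\le4Q_t|\nabla V_t|^2$. Cauchy--Schwarz applied to $\nabla\rho_t=\int\nabla_yQ_t\dd\xi$ gives $K\le I$. With $L=t^{-2}\Delta_y+\Delta_\xi$, the harmonicity of $\log|F|$ gives $L\log Q_t=-4\pi d/t$ away from the zeros. Equivalently,
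\begin{align*}
\frac{t^{-2}|\nabla_yQ_t|^2+|\nabla_\xi Q_t|^2}{Q_t}=LQ_t+\frac{4\pi d}tQ_t,
\end{align*}
and integrating this yields
\begin{align}
t^{-2}I+J=\frac{4\pi d}t.\label{carlen}
\end{align}

Next, $8\pi\,\partial_t\gamma_t=-t^{-2}\Delta\gamma_t$, and expanding $|V_t|^2$ gives
\begin{align*}
Q_t(y,\xi)=\iint f(x)\overline{f(x')}\,\gamma_t\Bigl(y-\frac{x+x'}2\Bigr)e^{-\frac{\pi t}2|x-x'|^2-2\pi i\langle x-x',\xi\rangle}\dd x\dd x'.
\end{align*}
Hence $8\pi\,\partial_tQ_t=-t^{-2}\Delta_yQ_t+\Delta_\xi Q_t$ and $8\pi\,\partial_t\rho_t=-t^{-2}\Delta\rho_t$. Integration by parts now shows that
\begin{align}
8\pi\,\partial_th(Q_t)=-t^{-2}I+J,\qquad8\pi\,\partial_th(\rho_t)=-t^{-2}K,\label{debruijn}
\end{align}
in the sense that these identities hold after integration over any compact interval of $t$. To justify this near the zeros, replace $q\log q$ by $(q+\varepsilon)\log(q+\varepsilon)-\varepsilon\log\varepsilon$ and let $\varepsilon\to0^+$. The replacement is $O(\sqrt q)$ for bounded $q$, uniformly in $\varepsilon\le1$, and its second derivative $1/(q+\varepsilon)$ increases to $1/q$, so every term converges. From \eqref{carlen} and \eqref{debruijn},
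\begin{align*}
8\pi\,\Phi'(t)=2t^{-2}(K-I)\le0.
\end{align*}

\smallskip
\emph{The two ends.} Substituting $x=y+v/\sqrt t$ in the definition of $V_t$, we see that as $t\to\infty$,
\begin{align*}
t^{d/2}Q_t(y,\sqrt t\,\eta)=\left|\int_{\R^d}f\Bigl(y+\frac v{\sqrt t}\Bigr)\sqrt{\gamma_1(v)}\,e^{-2\pi i\langle v,\eta\rangle}\dd v\right|^2\longrightarrow|f(y)|^2\gamma_1(\eta)
\end{align*}
in the Schwartz topology. In particular $\rho_t\to|f|^2$ in that topology, and
\begin{align}
h(Q_t)=h(|f|^2)+h(\gamma_1)+\frac d2\log t+o(1).\label{end}
\end{align}
Thus $\Phi(t)\to h(\gamma_1)-h(|f|^2)$ as $t\to\infty$.

By Parseval's identity, $Q_t(y,\xi)$ equals the value at $(\xi,-y)$ of the function $Q_{1/t}$ formed from $\widehat f$. So \eqref{end}, applied to $\widehat f$, gives
\begin{align*}
h(Q_t)=h(|\widehat f|^2)+h(\gamma_1)-\frac d2\log t+o(1)\qquad\text{as }t\to0^+.
\end{align*}
Since $\rho_t$ is an average of translates of $\gamma_t$ and $h$ is concave, $h(\rho_t)\ge h(\gamma_t)=h(\gamma_1)-\frac d2\log t$. Thus $\Phi(t)\le h(|\widehat f|^2)-h(\gamma_1)+o(1)$ as $t\to0^+$. Because $\Phi$ is non-increasing, we conclude that
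\begin{align*}
h(\gamma_1)-h(|f|^2)\le h(|\widehat f|^2)-h(\gamma_1).
\end{align*}
This is \eqref{entropy}, and Theorem \ref{l2l1} follows. \qed

\end{document}
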